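\documentclass[amssymb,amsfonts,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Meter-independent geometric phase in completely positive non-unitary evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an interferometer whose fringe shift defines a geometric phase for any sequence of completely positive maps, regardless of how the maps are realized. The phase is given by a sum over quantum trajectories that has the same value in every unravelling. It is the only such sum with local weights that obeys Pancharatnam's in-phase condition. No average of the phases of single trajectories has this invariance: we give a qubit evolution with two unravellings in which all trajectories have phase $+\pi/2$ and $-\pi/2$, respectively. These results answer a question left open by Pawlus and Sj\"oqvist. We also find exactly when the null-result phase of Peixoto de Faria, de Toledo Piza and Nemes is independent of the meter, and we bound its distance from the invariant phase.
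\end{abstract}

\maketitle

\noindent
\textit{Introduction: }
The study of holonomy in quantum physics goes back to Pancharatnam's rule for comparing the phases of two beams \cite{pancha} and to Berry's adiabatic phase \cite{berry}. Aharonov and Anandan \cite{aa}, Samuel and Bhandari \cite{sb} and Mukunda and Simon \cite{ms} turned the latter into a property of any curve of pure states. Mixed states were treated by Uhlmann \cite{uhlmann} and, through interferometry, by Sj\"oqvist \textit{et al.} \cite{sjoqvist}. The interferometric approach was carried over to completely positive (CP) evolution by Ericsson \textit{et al.} \cite{ericsson} and by Peixoto de Faria, de Toledo Piza and Nemes \cite{ptn}. In Ref.~\cite{ptn} a meter is placed in one arm, and the fringes come from the runs in which it does not click. For a damped coherent state, the geometric part of this null-result phase was found to be the same in direct and in homodyne counting. It was suggested there that the phase might be independent of the meter in general.

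Carollo \textit{et al.} \cite{carollo} attached a geometric phase to each quantum trajectory. Bassi and Ippoliti \cite{bassi} and Sj\"oqvist \cite{sjotraj} then showed that the natural averages of such phases depend on the unravelling. Buri\'c and Radonji\'c \cite{buric} proposed an average over linear state diffusion, which in fact coincides with the phase of Ref.~\cite{ptn}. Pawlus and Sj\"oqvist \cite{pawlus} showed by an example that this too depends on the meter, and they left open whether a well-defined geometric phase based on trajectories exists. More recent work regards the trajectory phase as a random variable belonging to a given meter \cite{viotti}. Meter-independent holonomies are known for curves of density operators \cite{uhlmann,tong} and of channels \cite{kult}. They are not built from measurement records, however, and the interferometers proposed in Refs.~\cite{tong,kult} act on an ancilla that purifies the state or implements the channel.

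In the present work we modify the interferometer of Ref.~\cite{ptn} so that \textit{every} record contributes to the fringes. The resulting phase is the same for all meters. Its measurement needs no access to the environment, no knowledge of the generator and no subtraction of a dynamical phase. We show that it is unique among record sums with local weights, and that no combination of single-trajectory phases can replace it. The question of Ref.~\cite{pawlus} thus has a positive answer if trajectories are referred to the ensemble state, and a negative one if each is referred only to itself. We also determine the exact range of validity of the suggestion made in Ref.~\cite{ptn}.
\\

\noindent
\textit{Completely positive maps and meters: }
We set $\hbar=1$ and take the internal space to have finite dimension $d\geq2$. A channel is a map
\begin{equation}
\Phi(\rho)=\sum_n W_n\rho W_n^\dagger,\qquad \sum_n W_n^\dagger W_n=\mathbf 1 .
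\end{equation}
We call a choice of the operators $W_n$ a \textit{meter} for $\Phi$. Two meters give the same channel if and only if they are related by a unitary matrix, after padding with zeros \cite{bp}. A sequence of channels produces the states $\rho_k=\Phi_k(\rho_{k-1})$, $k=1,\ldots,N$. An \textit{unravelling} is a choice of meter at each step. It is adaptive if the choice depends on earlier outcomes.

In continuous time the state obeys the Lindblad equation \cite{lind}
\begin{equation}
\dot\rho=\mathcal L(\rho)=K\rho+\rho K^\dagger+\sum_nV_n\rho V_n^\dagger,\qquad
K=-iH-\frac12\sum_nV_n^\dagger V_n .
\label{lind}
\end{equation}
The coefficients may depend on time and are assumed piecewise continuously differentiable. We write $\av X=\tr[X\rho(t)]$, always with the \textit{non-selective} state $\rho(t)$. The generator $\mathcal L$ is unchanged by a unitary mixing of the $V_n$, by the addition of a real scalar to $H$, and by local oscillators $\beta_n(t)$,
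\begin{equation}
V_n\to V_n+\beta_n,\quad
H\to H-\frac i2\sum_n(\beta_n^*V_n-\beta_nV_n^\dagger),\quad
K\to K-\sum_n\Big(\beta_n^*V_n+\frac12|\beta_n|^2\Big).
\label{shift}
\end{equation}
The counting meters for $\mathcal L$ are those obtained by these transformations.

A counting record $\xi$ consists of $r\geq0$ clicks of types $n_1,\ldots,n_r$ at times $t_1<\cdots<t_r$. Let $S(t,s)$ be the propagator generated by $K$. The measurement operator of the record is
\begin{equation}
C_\xi=S(t,t_r)V_{n_r}(t_r)\cdots S(t_2,t_1)V_{n_1}(t_1)S(t_1,0).
\end{equation}
The evolution up to time $t$ is $\Phi_t(\rho_0)=\int d\xi\,C_\xi\rho_0C_\xi^\dagger$, where $\int d\xi$ sums over $r$ and the types and integrates over the ordered times. In this notation the visibility $\nu$ and the geometric phase $\gamma_g$ of Ref.~\cite{ptn} are given by
\begin{equation}
A=\nu e^{i\gamma_g}=\tr[S(t,0)\rho_0]\,\exp\Big(i\int_0^t\av H\,ds\Big).
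\label{null}
\end{equation}
\\

\noindent
\textit{Phases and records in interferometry: }
Consider a Mach-Zehnder interferometer with arms $|\tilde0\rangle$ and $|\tilde1\rangle$ and a phase shift $\chi$ in arm ``0''. A particle enters with internal state $\rho_0$. If an apparatus is simply inserted in arm ``1'', it is left empty whenever the particle takes arm ``0''. The fringes then depend on how the apparatus behaves when empty, and this is not determined by the channel \cite{oi,aberg}. We therefore arrange that it always receives one particle.

At stage $k$, an auxiliary particle with internal state $\rho_{k-1}$ is sent through the apparatus that realizes $\Phi_k$. It is prepared in a separate run, by letting a particle in the state $\rho_0$ cross the first $k-1$ stages and ignoring the outcomes. Just before and just after the apparatus, the internal states of the two particles are exchanged if the beam particle is in arm ``1''. The auxiliary particle is then discarded. Controlled exchanges with a refreshed, maximally mixed auxiliary system were used by Nakayama, Soeda and Murao \cite{nakayama} to control an unknown Hamiltonian evolution (see also Ref.~\cite{dong}). Our use of that device differs in that the auxiliary particles carry the evolving state.

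For the outcome $n$, the stage acts on path, beam particle and auxiliary particle as
\[
|\tilde0\rangle\langle\tilde0|\otimes\mathbf 1\otimes W_n+|\tilde1\rangle\langle\tilde1|\otimes W_n\otimes\mathbf 1 .
\]
After summing over $n$, the beam particle is unchanged in arm ``0'' and has undergone $\Phi_k$ in arm ``1''. Let $Q$ be the $\tilde1\tilde0$ block of its density operator. For each outcome, the trace over the auxiliary particle gives
\[
Q\to\tr_a\big[(W_n\otimes\mathbf 1)(Q\otimes\rho_{k-1})(\mathbf 1\otimes W_n^\dagger)\big]=\tr(W_n^\dagger\rho_{k-1})\,W_nQ .
\]
Hence $Q\to T_kQ$, with $T_k=T(\Phi_k,\rho_{k-1})$ and
\begin{equation}
T(\Phi,\rho)=\sum_n\tr(W_n^\dagger\rho)\,W_n=\sum_{i,j}\Phi(|i\rangle\langle j|)\,\rho\,|j\rangle\langle i| .
\label{T}
\end{equation}
Here $\{|i\rangle\}$ is any orthonormal basis. The second equality follows from $\sum_j\langle j|W_n^\dagger\rho|j\rangle=\tr(W_n^\dagger\rho)$, and it shows that $T$ does not depend on the meter. The detected intensity is
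\begin{equation}
I\propto1+|Z|\cos(\chi-\Gamma),\qquad Z=|Z|e^{i\Gamma}=\tr(T_N\cdots T_1\rho_0).
\label{Z}
\end{equation}
We take $\Gamma$ as the geometric phase of the evolution. It is defined modulo $2\pi$ whenever $Z\neq0$.

Sorting the runs according to their records gives
\begin{equation}
Z=\sum_{n_1,\ldots,n_N}\tr(W_{n_N}\cdots W_{n_1}\rho_0)\prod_{k=1}^N\tr(W_{n_k}^\dagger\rho_{k-1}),
\label{sum}
\end{equation}
where $W_{n_k}$ belongs to the meter used at stage $k$. This remains true for adaptive meters. Indeed, the sum over $n_N$ produces $T_N$ whatever the earlier outcomes were, the sum over $n_{N-1}$ then produces $T_{N-1}$, and so on. For continuous outcomes, as in diffusive unravellings, the sums become integrals. Therefore \textit{the sum over trajectories (\ref{sum}) has the same modulus and the same phase in every unravelling}.

For a pure initial state, the record defines normalized states $|\psi_k\rangle\propto W_{n_k}|\psi_{k-1}\rangle$. The Pancharatnam phase of this trajectory \cite{carollo,sjotraj} is the argument of
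\begin{equation}
\langle\psi_0|W_{n_N}\cdots W_{n_1}|\psi_0\rangle\prod_{k=1}^N\langle\psi_{k-1}|W_{n_k}^\dagger|\psi_{k-1}\rangle .
\label{traj}
\end{equation}
The terms of Eq.~(\ref{sum}) differ from this in one respect. The local phase removed at each step is evaluated in the ensemble state $\rho_{k-1}$ instead of the conditional state.
\\

\noindent
\textit{The limit of continuous measurements: }
Let the $\Phi_k$ be the propagators of Eq.~(\ref{lind}) over intervals $\Delta t=t/N$. The last expression in Eq.~(\ref{T}) is linear in $\Phi$, and it equals $\mathbf 1$ for the identity map. Thus $T_k=\mathbf 1+G\Delta t+O(\Delta t^2)$, where
\begin{equation}
G=T(\mathcal L,\rho)=K+\av{K^\dagger}+\sum_n\av{V_n^\dagger}V_n .
\label{G}
\end{equation}
The remainder is $O(\Delta t)$ in the bounded number of intervals that contain a break point of the coefficients. The product in Eq.~(\ref{Z}) therefore converges, with an error $O(1/N)$, and
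\begin{equation}
Z=\tr[R(t)\rho_0],\qquad \dot R=GR,\quad R(0)=\mathbf 1 .
\label{R}
\end{equation}
Although $K$ and the $V_n$ change under Eq.~(\ref{shift}), $G$ depends only on $\mathcal L$ and $\rho(t)$. Expanding $R$ in a Dyson series in the last term of Eq.~(\ref{G}), we obtain for any counting meter
\begin{equation}
Z=\exp\Big(\int_0^t\av{K^\dagger}\,ds\Big)\int d\xi\,\tr(C_\xi\rho_0)\prod_{j=1}^r\av{V_{n_j}^\dagger}_{t_j}.
\label{csum}
\end{equation}
The term with $r=0$ is a positive multiple of $A$. The phase of Ref.~\cite{ptn} is thus the phase of the first term of this sum, and the records with clicks compensate for its dependence on the meter.

The same experiment can be performed on an apparatus with memory. Suppose that the probe starts in the state $\rho_p$, is never reset, and interacts with the internal degrees of freedom through a bounded Hamiltonian $H_{ip}(t)$ with propagator $U_{ip}$. The block $Q$ now includes the probe. To first order in $\Delta t$, one stage multiplies it by $\mathbf 1-iH_{ip}\Delta t$ on the left and by $\mathbf 1+ih\Delta t$ on the right, where $h=\tr_i[\rho(t)H_{ip}]$ acts on the probe. If $u$ is the propagator of $h$, the limit is
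\[
Z=\tr[u^\dagger U_{ip}(\rho_0\otimes\rho_p)].
\]
A time-dependent unitary $g$ on the probe, with $g(0)=\mathbf 1$, takes $U_{ip}$ to $gU_{ip}$ and $u$ to $gu$, so it again leaves $Z$ unchanged.
\\

\noindent
\textit{Parallel transport: }
Two successive states are in phase, in Pancharatnam's sense, if the step between them does not shift the fringes. From Eq.~(\ref{T}),
\begin{equation}
\tr[T(\Phi,\rho)\rho]=\sum_n|\tr(W_n\rho)|^2\geq0 ,
\label{inphase}
\end{equation}
which is the entanglement fidelity of $\Phi$ at $\rho$ \cite{schumacher}. In Ref.~\cite{ptn} the in-phase condition is a restriction on $H$. Here it holds automatically for every channel, so no dynamical phase accumulates. Moreover, a change of the time parameter multiplies $\mathcal L$, and hence $G$, by the Jacobian. Thus $Z$ is invariant under reparametrization.

The known phases are recovered as follows. If $\rho_{k-1}$ is pure, Eq.~(\ref{T}) gives $T_k\rho_{k-1}=\rho_k\rho_{k-1}$. For any evolution that keeps the state pure, unitary or not, we then have
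\begin{equation}
Z=\tr(\rho_N\cdots\rho_1\rho_0),
\label{barg}
\end{equation}
and $\Gamma$ is the usual geometric phase \cite{sb,ms}. For unitary evolution $U(t)$ of a mixed state, $G=-i(H-\av H)$. Hence $\Gamma=\arg\tr(U\rho_0)+\int\av H\,ds$, the total minus the dynamical phase of Ref.~\cite{sjoqvist}. If $\rho_0=\sum_jp_j|j\rangle\langle j|$ is nondegenerate, one may also run the experiment separately for each $|j\rangle$ and form $\sum_jp_jZ_j$. This sum is also independent of the meter. In the unitary case it removes the dynamical phase of each eigenvector, and its argument is the mixed-state geometric phase of Refs.~\cite{sjoqvist,tong}.

We now ask whether other weights could have been used in Eq.~(\ref{sum}). Fix $\rho$, and replace $\tr(W^\dagger\rho)$ by an arbitrary complex function $f(W)$ of the nonzero operators with $\|W\|\leq1$. No linearity or continuity is assumed. One step is then described by $T_f=\sum_nf(W_n)W_n$. We require, for every channel, that
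\begin{itemize}
\item[(i)] $T_f$ is the same for all meters;
\item[(ii)] $\tr(T_f\rho)$ is real and non-negative.
\end{itemize}

Take linearly independent $X,Y$ with $X^\dagger X+Y^\dagger Y\leq\mathbf 1$, and complete them to a meter with a third operator. For $|x|^2+|y|^2=1$, the pair $xX+yY$, $-y^*X+x^*Y$ with the same third operator gives the same channel. Comparing the coefficients of $X$ and $Y$ in (i), and solving, we find
\begin{equation}
f(xX+yY)=x^*f(X)+y^*f(Y).
\label{mix}
\end{equation}
Now let $\|X\|,\|Y\|\leq1/2$ and $0<|z|\leq1$. Put $X_\pm=xX\pm yY$, with $x=z/\sqrt2$ and $y=\sqrt{1-|x|^2}$. The operators $X_\pm$ are independent, satisfy $X_+^\dagger X_++X_-^\dagger X_-\leq\mathbf 1$, and obey $zX=(X_++X_-)/\sqrt2$. Applying Eq.~(\ref{mix}) first to the pair $X_\pm$ and then to the pair $X,Y$ gives
\[
f(zX)=\frac{f(X_+)+f(X_-)}{\sqrt2}=z^*f(X).
\]
Together with Eq.~(\ref{mix}) for $x=y=1/\sqrt2$, this shows that $f$ agrees with an antilinear functional on the operators of norm at most $1/2$. Replacing any $W$ in a meter by four copies of $W/2$ gives $f(W)=2f(W/2)$, so the agreement extends to the whole domain. Hence $f(W)=\tr(W^\dagger\eta)$ for some operator $\eta$.

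Consider next the Hermitian form
\[
\mathcal B(W)={\rm Im}\,[\tr(W^\dagger\eta)\tr(W\rho)].
\]
It is built from two linear functionals, so its rank is at most 2. By (ii), $\sum_n\mathcal B(W_n)=0$ for every meter. For a contraction $W$ and a unitary $U$, both $W$ and $UW$ are completed to a meter by $(\mathbf 1-W^\dagger W)^{1/2}$. Therefore $\mathcal B(UW)=\mathcal B(W)$. By Schur's lemma, $\mathcal B(W)=\tr(JW^\dagger W)$ with $J$ Hermitian, and this form has rank $d\cdot{\rm rank}\,J$. The identity channel gives $\tr J=0$. A nonzero $J$ would then have rank at least 2, and $\mathcal B$ would have rank at least 4. Thus $\mathcal B=0$.

If $\eta$ were not a multiple of $\rho$, we could choose $W$ with $\tr(W\rho)=1$ and $\tr(W^\dagger\eta)=i$, contradicting $\mathcal B=0$. Hence $\eta$ is a multiple of $\rho$, and (ii) for the identity channel makes the factor non-negative. We conclude that \textit{conditions (i) and (ii) force $f(W)=\tr(W^\dagger\rho)$, up to a non-negative factor independent of $W$}. Every nonvanishing record sum with such weights has the phase $\Gamma$.
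\\

\noindent
\textit{The null-result phase: }
We assume $Z\neq0$ and compare $\Gamma$ with $\gamma_g$. Unitary mixing and the addition of a scalar to $H$ do not affect $A$, so only the local oscillators matter. As a reference we use the \textit{centred} meter, obtained with $\beta_n=-\av{V_n}$ and with the scalar chosen so that $\av H=0$. Its operators carry the subscript $c$. The analogous subtraction with the conditional state is familiar from Di\'osi's orthogonal jumps \cite{diosi}. The mean number of clicks of the centred meter is
\begin{equation}
\Lambda=\int_0^t\sum_n\big(\av{V_n^\dagger V_n}-|\av{V_n}|^2\big)\,ds .
\end{equation}
Evaluating Eq.~(\ref{csum}) with this meter leaves only the term $r=0$, so
\begin{equation}
Z=e^{-\Lambda/2}A_c .
\label{centred}
\end{equation}

Any other meter has $V_n=V_{c,n}+b_n$. Its mean number of clicks is $\Lambda+B$, with $B=\int_0^t\sum_n|b_n|^2ds$. Thus $\Gamma$ is also the null-result phase of the meter that clicks least. Since $\av{V_{c,n}}=0$, the shift by $b_n$ preserves $\av H=0$. Equation (\ref{shift}) and the Dyson series then give
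\begin{equation}
A=e^{-B/2}\Big[A_c+\int_{r\geq1}d\xi\,\mu(\xi)\prod_{j=1}^r\big(-b_{n_j}^*(t_j)\big)\Big],\qquad
\mu(\xi)=\tr(C_{c,\xi}\,\rho_0).
\label{dyson}
\end{equation}
The integral of $|\mu|^2$ over all records is the entanglement fidelity $F$ of $\Phi_t$ at $\rho_0$. The records with clicks therefore contribute
\begin{equation}
\delta=\int_{r\geq1}d\xi\,|\mu(\xi)|^2=F-e^{\Lambda}|Z|^2 ,
\end{equation}
which depends only on $\mathcal L$ and $\rho_0$. By the Cauchy-Schwarz inequality, $|\mu(\xi)|^2$ does not exceed the probability density $\tr(C_{c,\xi}\rho_0C_{c,\xi}^\dagger)$ of the record. Hence $\delta$ is at most the probability of one or more clicks, and $\delta\leq\Lambda$.

The squared modulus of the product in Eq.~(\ref{dyson}) integrates to $\sum_{r\geq1}B^r/r!=e^B-1$. A second use of the Cauchy-Schwarz inequality gives $|A-e^{-B/2}A_c|^2\leq(1-e^{-B})\delta$. Since $A_ce^{-i\Gamma}$ is real, every counting meter satisfies
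\begin{equation}
\nu\,|\sin(\gamma_g-\Gamma)|\leq\sqrt{(1-e^{-B})\,\delta}\leq\sqrt{\Lambda}.
\label{bound}
\end{equation}

If $\delta=0$, then $A=e^{-B/2}A_c$ for all meters. Suppose instead that $\delta>0$. Then $\mu$ is nonzero, as an $L^2$ function, on the records with some number $r\geq1$ of clicks. Its symmetric extension to unordered times defines a symmetric $r$-linear form in the functions $b^*$. This form does not vanish on step functions, because their products span a dense subspace. By polarization, there is a step function $b$ for which the term of order $r$ in Eq.~(\ref{dyson}) is nonzero. Replace $b$ by $z^*b$. The bracket in Eq.~(\ref{dyson}) becomes a nonconstant entire function of $z$, and by Picard's theorem it omits at most one complex value. Its argument therefore takes all values.

We have obtained the following alternative. \textit{If $F=e^\Lambda|Z|^2$, every counting meter gives $\gamma_g=\Gamma$. Otherwise $\gamma_g$ can be given any value by a choice of local oscillators, with a visibility limited by Eq.~(\ref{bound}).}
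\\

\noindent
\textit{Phases of single trajectories: }
It remains to see whether the ensemble state can be eliminated from Eq.~(\ref{sum}) by using the trajectory phases themselves. In continuous time, Eq.~(\ref{traj}) gives \cite{carollo}
\begin{equation}
\gamma=\arg\langle\psi(0)|\psi(t)\rangle-{\rm Im}\int_0^t\frac{\langle\psi|\dot\psi\rangle}{\langle\psi|\psi\rangle}\,ds-\sum_j\arg\langle\psi(t_j^-)|\psi(t_j^+)\rangle ,
\label{gtraj}
\end{equation}
where the integral runs over the smooth segments and the sum over the jumps. The counterexamples of Refs.~\cite{bassi,pawlus} exclude particular averages. The following one excludes all of them.

A qubit starts in the state $(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$ and evolves in two stages:
\begin{align}
&H=0,\quad V=\sqrt\kappa\,\sigma_z, &&\text{for a time }\ \tau=\frac{\ln2}{4\kappa};\nonumber\\
&H=\frac\Omega2\Big(\frac{\sqrt7}4\,\sigma_y+\frac34\,\sigma_z\Big),\quad V=0, &&\text{for a time }\ \frac{4\pi}\Omega .
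\label{model}
\end{align}
We compare the two meters with constant local oscillators $\beta=\pm\sqrt\kappa$ during the first stage. By Eq.~(\ref{shift}), $H$ remains zero there. With $\Pi_\pm=(\mathbf 1\pm\sigma_z)/2$, we have
\[
V_\pm=\pm2\sqrt\kappa\,\Pi_\pm,\qquad K_\pm=-2\kappa\,\Pi_\pm .
\]
The overall sign of $V_\pm$ cancels in Eq.~(\ref{gtraj}) and may be dropped. Both components of $|\psi\rangle$ then stay non-negative during the first stage. All the overlaps in Eq.~(\ref{gtraj}) are strictly positive, and no phase is acquired.

At time $\tau$ the Bloch vector $\mathbf m$ has $m_y=0$. If at least one click has occurred, the state is at a pole and $m_z=\pm1$. If none has occurred,
\[
m_z=\pm\frac{e^{-4\kappa\tau}-1}{e^{-4\kappa\tau}+1}=\mp\frac13 .
\]
The second stage is a rotation by $4\pi$, whose propagator is $\mathbf 1$. It leaves the first term of Eq.~(\ref{gtraj}) equal to zero. It contributes to the second term the constant energy times the duration, which is $2\pi\cdot\frac34m_z$. Hence $\gamma=\pm3\pi/2$ for the records with clicks and $\gamma=\mp\pi/2$ for the null record. These values are equal modulo $2\pi$. Thus \textit{every trajectory of the first meter has geometric phase $-\pi/2$, and every trajectory of the second has geometric phase $+\pi/2$}.

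Consider now any prescription that returns the value $\gamma$ whenever all trajectories have the phase $\gamma$. Examples are the no-jump phase, the most probable phase, and the argument of the mean phase factor with arbitrary non-negative weights or post-selection. Any such prescription gives opposite phase factors for these two meters. \textit{No prescription of this kind is independent of the unravelling}, even for a qubit and without adaptive measurements.

For comparison, $\av{\sigma_y}=\av{\sigma_z}=0$ at the end of the first stage of Eq.~(\ref{model}), and $\av{\sigma_z}=0$ throughout that stage. Equation (\ref{G}) gives $G=-\kappa$ in the first stage and $G=-iH$ in the second. Both meters therefore yield $Z=2^{-1/4}$ and $\Gamma=0$.
\\

\noindent
\textit{Examples: }
We first take the precessing and dephasing qubit on which earlier definitions were tested \cite{carollo,pawlus}, with $H=\omega\sigma_z/2$ and $V=\sqrt\kappa\,\sigma_z$. The populations $p=\cos^2(\theta/2)$ and $q=\sin^2(\theta/2)$ are constant. The operator $G$ is then constant and diagonal, and
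\begin{equation}
Z=p\,e^{-q(2\kappa+i\omega)t}+q\,e^{-p(2\kappa-i\omega)t}.
\label{deph}
\end{equation}
After one period, $t=2\pi/\omega$, both terms have the same phase, and
\[
\Gamma=-\pi(1-\cos\theta)
\]
for every dephasing rate. This robustness was found for the no-jump trajectory in Ref.~\cite{carollo}, and Ref.~\cite{pawlus} showed that it is lost there when a local oscillator is added. For $\Gamma$ it holds with all meters.

The same model shows that Eq.~(\ref{bound}) is sharp. Let $p=q=1/2$ and $0<\omega t<\pi$, so that $\Gamma=0$ and $\Lambda=\kappa t$. For a constant $b>0$,
\[
A=e^{-(\Lambda+B)/2}\cosh\big(\sqrt{B\Lambda}+i\omega t/2\big),\qquad
\delta=\frac{1+e^{-2\Lambda}\cos\omega t}2-e^{-\Lambda}\cos^2\frac{\omega t}2 .
\]
As $B$ and $\Lambda$ tend to zero, both sides of the first inequality in Eq.~(\ref{bound}) are asymptotic to $\sqrt{B\Lambda}\,\sin(\omega t/2)$. Its constant therefore cannot be improved.

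Finally, consider the damped mode of Ref.~\cite{ptn}, with $H=\omega a^\dagger a$ and $V=\sqrt{2\kappa}\,a$. These operators are unbounded, but the calculation can be done directly on the coherent state $|\alpha e^{-(i\omega+\kappa)t}\rangle$. The state stays pure, and the limit of Eq.~(\ref{barg}) gives
\[
\Gamma=|\alpha|^2\Big[\frac\omega{2\kappa}\big(1-e^{-2\kappa t}\big)-e^{-\kappa t}\sin\omega t\Big],
\]
the value obtained in Ref.~\cite{ptn}. The centred operator $V_c$ annihilates this state at all times. Hence $\Lambda=0$, and a local oscillator only multiplies $A$ by $e^{-B/2}$. This explains the agreement between direct and homodyne counting noticed there.
\\

\noindent
\textit{Conclusion: }
We have defined a geometric phase for CP evolution that is read directly from an interference pattern and is the same for every meter. It is a sum over quantum trajectories, and within the class of local weights it is fixed by meter independence and the in-phase condition. The phases of single trajectories cannot be combined into an invariant that reproduces their common value. The null-result phase agrees with the invariant phase for the meter that clicks least, and it is either the same for all meters or arbitrary.

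The invariance costs one auxiliary particle and two controlled exchanges per stage. Also, $\Gamma$ is a property of the initial state and of the curve of maps. Once the state is mixed it is not determined by the curve $\rho(t)$ alone, as Eq.~(\ref{deph}) shows for a diagonal $\rho_0$. In this respect it resembles the phase of Ref.~\cite{ptn} and differs from those of Refs.~\cite{uhlmann,tong}.

\end{document}
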